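\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand\E{\mathbb{E}}
\newcommand\Tr{\mathop{\rm Tr}}
\newcommand\Ent{\mathop{\rm Ent}}
\newcommand\xP{x_{\rm P}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\sK{\mathsf{K}}
\newcommand\sM{\mathsf{M}}
\newcommand\sV{\mathsf{V}}
\newcommand\sX{\mathsf{X}}
\newcommand\tf{\mathsf{t}}
\begin{document}

\title{On the marginality of metastable states\\
       in the Sherrington-Kirkpatrick model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parisi and Potters recast the Bray-Moore count of metastable states as a
`two-group' replica computation. They found, close to $T_{\rm c}$, that its
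simplest solution with unbroken two-group symmetry holds only at the lower
band-edge. We prove, at every temperature below $T_{\rm c}$ and without the
replica trick, what the unbroken solutions describe and why they fail. If
non-degenerate {\sc tap} solutions carry a non-negligible part of the quenched
weight, their local fields are distributed according to an unbroken solution.
When the Legendre parameter $m$ is at most one, no such distribution can
occur, whatever its number of {\sc rsb} steps. It follows that, among the
{\sc tap} minima obeying Plefka's condition in a typical sample, those with a
gapped Hessian carry an exponentially small fraction of the weight, for every
$m\le1$.
\end{abstract}

\noindent
The metastable states of mean-field spin glasses are once more under active
study, by physicists and by probabilists. Their number is only one side of the
problem. One also wants to know whether a typical state is a well-formed
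minimum or is on the verge of instability. For the Sherrington-Kirkpatrick
({\sc sk}) model, replica theory predicts the second alternative. It turns out
that this can be proved without counting the states.

Parisi and Potters \cite{PP} showed that the formulae of Bray and Moore
\cite{BM} for the quenched number of {\sc tap} solutions follow from Monasson's
$m$ real replicas \cite{MON}, once these are split into two groups. They
examined near $T_{\rm c}$ the saddle points at which the two groups are
equivalent, and left open what distinguishes the states that break this
symmetry. The unbroken saddle points were later recognized as the
supersymmetric ones \cite{SUSY}, and the one with full {\sc rsb} was found to
violate Plefka's condition \cite{PLE} above equilibrium \cite{CLPR}. The
breaking was related to a zero mode of the Hessian \cite{ABM}, to the failure
of the ordinary cavity method \cite{CAV}, and to the merging of a minimum with
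a saddle \cite{MLC}. Very recently de Chirico and Leuzzi \cite{CL} solved the
two-group equations with full {\sc rsb} and concluded that the dominant states
are marginal at every free energy. All of this rests on replica or cavity
assumptions. The rigorous results that we know of concern other objects:
averaged counts and atypical samples \cite{FMM,BOU,PEI}, or equilibrium, where
Lopatto \cite{LOP} has proved full {\sc rsb}.

In this letter we prove that typical metastable states of a typical sample are
marginal, in zero field, at all $T<T_{\rm c}$ and for all $m\le1$. The range
includes the white average $m=0$ and the Gibbs weight $m=1$. At low temperature
it reaches far into the region where the annealed count is predicted to fail,
which begins at a finite value of $\beta m$ \cite{CL}. We first show that
dominant non-degenerate states necessarily obey the unbroken equations, which
makes rigorous the picture of Refs.\ \cite{CAV,MLC}. We then extend the finding
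of Refs.\ \cite{PP,CLPR} to all temperatures and all {\sc rsb} schemes, with the
help of an inequality of Lopatto. Two points remain open. We do not compute the
complexity itself, and the second step does not cover $m>1$, which favors the
states closest to the band-edge.

Let $\beta>1$ and let $J$ be symmetric, with zero diagonal and independent
centered Gaussian entries of variance $1/N$. We describe a state by its cavity
fields $h\in\mathbb{R}^N$ and put $u_i=\tanh h_i$, $q=|u|^2/N$,
$S={\rm diag}(1-u_i^2)$. The {\sc tap} free energy $f$ is given by
\[
F=-\beta Nf=\tfrac12\beta\,u\cdot Ju+\sum_i(\log2\cosh h_i-h_iu_i)
+\tfrac14N\beta^2(1-q)^2 ,
\]
and the {\em solutions} are the zeros of
\begin{equation}\label{TAP}
T(h)=-\nabla_uF=h-\beta Ju+\beta^2(1-q)u .
\end{equation}
With $V=\beta^2(1-q)-\beta J-2\beta^2uu^{T}/N$, the Hessian $H=-\nabla_u^2F$,
its rescaled form $K$ and the Jacobian $M=\nabla_hT$ are
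\[
H=S^{-1}+V,\qquad K=1+S^{1/2}VS^{1/2},\qquad M=1+VS .
\]
Plefka's condition is $\xP\ge0$, where $\xP=1-\beta^2N^{-1}\Tr S^2$. We measure
the distance of a state from degeneracy by
\[
\rho(h)=\min\Big\{\xP(h),\
\inf_{h'}\big[\sigma_{\min}(M(h'))+|h'-h|/\sqrt N\,\big]\Big\},
\]
where $\sigma_{\min}$ is the smallest singular value. Each state has the weight
$w=e^{N\varphi(F/N)}$, for a fixed $C^1$ function $\varphi$. The weight
$e^{-\beta mNf}$ of Ref.\ \cite{PP} is the case $\varphi(y)=my$; a non-linear
$\varphi$ can also select non-concave parts of the complexity curve. We write
$Z[\,\cdot\,]$ for the total weight of the solutions that satisfy the conditions
in brackets.

\begin{theorem}\label{T1}
Let $\beta>1$, $\varphi'\le1$ and $\delta>\delta'>0$. There is $c>0$ such that,
with probability tending to one,
\begin{align}
Z[\rho\ge\delta]&\le e^{-cN}Z[\rho\ge\delta'],\label{MAIN1}\\
Z[H\ge\delta,\ \xP\ge0]&\le e^{-cN}Z[H>0,\ \xP>0].\label{MAIN2}
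\end{align}
Eq.\ (\ref{MAIN1}) also holds with both sides restricted to minima, $H>0$.
\end{theorem}

By Eq.\ (\ref{MAIN2}), if a minimum obeying Plefka's condition is drawn with
probability proportional to $e^{-\beta mNf}$, $m\le1$, the lowest eigenvalue of
its Hessian tends to zero. By Eq.\ (\ref{MAIN1}), every increase of the
stability $\rho$ has an exponential cost.

The link with the two-group ansatz is as follows. When the symmetry-breaking
matrices $A_{ab}$, $B_{ab}$ of Ref.\ \cite{PP} vanish, the single-site integral
there describes Gaussian fields of covariance $\beta^2Q_{ab}$ weighted by
$\cosh^mh$. For an ultrametric $Q_{ab}$ this amounts to the following data: a
self-overlap $q\in(0,1]$, a probability measure on $[0,q)$ whose support has a
largest point $a<q$, and a real number $m$. Let $\zeta$ be $m$ times the
distribution function of the measure, so that $\zeta=m$ on $[a,q]$. With $B$ a
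Brownian motion, define
\begin{equation}\label{PDE}
\begin{gathered}
\Phi_t+\tfrac12\beta^2(\Phi_{yy}+\zeta\Phi_y^2)=0,\qquad \Phi(q,y)=\log\cosh y,\\
dX_t=\beta^2\zeta(t)\Phi_y(t,X_t)\,dt+\beta\,dB_t,\quad X_0=0,\qquad
\Gamma(t)=\E\,\Phi_y(t,X_t)^2 .
\end{gathered}
\end{equation}
We call the data an {\em unbroken saddle point} if $\Gamma(t)=t$ at $t=q$ and on
the support of the measure. Since $\Gamma'=\beta^2\E\Phi_{yy}^2$, its Plefka
parameter is $1-\Gamma'(q)$. Its complexity, which is $-m^2\partial_m$ of the
Parisi functional, is
\begin{equation}\label{SIGMA}
\Sigma=\tfrac12\beta^2m^2\int_a^q\big(t-\Gamma(t)\big)\,dt .
\end{equation}
The continuous band-edge solution of Ref.\ \cite{PP} is the excluded limiting
case $a=q$.

Let $\nu_k$ be the law of the endpoints $X_q$ of $k$ copies of $X$ that coincide
up to time $a$ and then evolve independently. For $k$ states, let
$\cL=N^{-1}\sum_i\delta_{(h^1_i,\ldots,h^k_i)}$ be the empirical law of their
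fields. We say that the saddle point is {\em realized} if, for every $k$ and
every weak neighborhood $\cO$ of $\nu_k$, the probability that there are $k$
solutions with $\cL\in\cO$ does not tend to zero.

\begin{theorem}\label{T2}
Let $\varphi$ be any $C^1$ function. Suppose that the assertion (\ref{MAIN1}),
or its version for minima, is false for every $c>0$. Then there is an unbroken
saddle point with $\Gamma'(q)<1$ and $m\le\max(0,\sup\varphi')$, which is
realized if $m\ne0$.
\end{theorem}

\begin{theorem}\label{T3}
Every unbroken saddle point with $\Gamma'(q)<1$ and $m\le1$ has $m>0$ and
$\Sigma<0$, and is not realized.
\end{theorem}

Together these give Eq.\ (\ref{MAIN1}) in both versions. We prove them in turn,
and then deduce Eq.\ (\ref{MAIN2}). Below, $|\cdot|$ is the Euclidean norm (for
matrices too), $\|\cdot\|$ is the operator norm, and $c,C$ are positive
constants independent of $N$.

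\bigskip

We begin with some elementary facts. As $\|J\|>3$ is exponentially unlikely, we
only need to consider $\|J\|\le4$. Then $\|V\|\le C$ and $|F|\le CN$, solutions
have $|h|\le C\sqrt N$, and $\xP\ge0$ implies $q\ge1-1/\beta$. Taylor's formula
gives
\begin{equation}\label{TAYLOR}
|T(h+\xi)-T(h)-M\xi|\le C\Big(\sum_i\xi_i^4\Big)^{1/2}.
\end{equation}
If $\rho(h)\ge\delta$, then $\|M^{-1}\|\le2/\delta$ within distance
$\delta\sqrt N/2$ of $h$. By lifting line segments, $T$ has a
$(2/\delta)$-Lipschitz {\em local inverse} through $h$, defined on the ball of
radius $\delta^2\sqrt N/4$ about $T(h)$. Since $T$ is Lipschitz, it is injective
within distance $c\sqrt N$ of $h$. Solutions with $\rho\ge\delta$ are therefore
$c\sqrt N$ apart in $h$, and by Eq.\ (\ref{TAP}) also in $u$, and there are at
most $e^{CN}$ of them. When $J$ varies they move according to
\begin{equation}\label{FLOW}
dh=\beta M^{-1}dJ\,u,\qquad dF=\tfrac12\beta\,u\cdot dJ\,u .
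\end{equation}
As long as $\rho$ is bounded below, $h/\sqrt N$, $q$, $F/N$ and $\rho$ are thus
Lipschitz in $J$ uniformly in $N$, distinct solutions stay distinct, and minima
stay minima.

Because the solutions depend on $J$, we need Plefka's identities in a form that
holds for all $h$ at once.

\begin{lemma}
Fix $p,\delta,\theta>0$ and $0\le\lambda<\delta$. With probability tending to
one, uniformly over all $h$ with $\xP\ge p$:
\begin{itemize}
\item[(a)] $\frac1{2N}\log\det(M^TM+\theta^2)\le
\frac12\beta^2(1-q)^2+C_p\theta^2+o(1)$;
\item[(b)] if $\sigma_{\min}(M)\ge\delta$, then
$N^{-1}\sum_i|(M^{-1})_{ii}-1|=o(1)$;
\item[(c)] if $K\ge\delta$ and $\delta\le c_p$, then
$N^{-1}\Tr S(K-\lambda)^{-1}\le1-q+C_p\lambda+o(1)$.
\end{itemize}
Moreover, (d) there is $p(\delta)>0$ such that, with probability tending to one,
every $h$ with $K\ge\delta$ and $\xP\ge0$ has $\xP\ge p(\delta)$.
\end{lemma}

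\begin{proof}
Take a polynomial in $J$ and two diagonal matrices with entries in $[-1,1]$. By
Voiculescu's theorem \cite{AGZ}, its normalized trace changes by $o(1)$ if $J$
is replaced by a semicircular element free from the diagonal matrices. This
holds for all diagonal matrices simultaneously. Indeed, after clipping the
spectrum of $J$ at $\pm4$ the normalized trace is $CN^{-1/2}$-Lipschitz, so
deviations have probability $e^{-cN^2}$, while a net of diagonal matrices has
$e^{CN}$ points. The rank-one part of $V$ is negligible in such traces. By
polynomial approximation it suffices to compute in the free model. For (b) we
take the second diagonal matrix to contain the signs of $(M^{-1})_{ii}-1$.

Let $\mu$ be the joint law of the diagonal entries, $s$ the variable that
corresponds to $S$, and $\bar s=1-q$ its mean. The free model acts on
$\bigoplus_{n\ge1}L^2(\mu)^{\otimes n}$. Functions multiply the first factor,
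the semicircular element is $\ell+\ell^*$ with $\ell\xi=1\otimes\xi$, and the
faithful trace $\tf$ is the expectation in the vector $\Omega=1$. For any
function $d$ one has $\ell^*d\,\ell=\tf(d)$ and $\ell^*d\,\Omega=0$. Hence the
counterpart of $K$ factorizes:
\[
\sK=(1-\sX)^*(1-\sX),\qquad \sX=\beta s^{1/2}\ell s^{1/2},\qquad
\|\sX^n\|^2\le\beta^2(1-\xP)^{n-1}.
\]
So $\sK^{-1}$ and $\sM^{-1}=1-\sV s^{1/2}\sK^{-1}s^{1/2}$ have norm at most
$C_p$. Since $\sX^*d\,\Omega=0$, we get $\tf(d\,\sK^{-1})=\tf(d)$, and then
$\tf(d\,\sM^{-1})=\tf(d)$ by cyclicity. This gives (b) and (c). At fixed $s$ we
have $\beta\partial_\beta\sK=\sK-1+\beta^2\bar ss$, so
\[
\beta\partial_\beta\,\tf(\log|\sM|)=\tf(\sK^{-1}\beta\partial_\beta\sK)
=\beta^2\bar s^2 .
\]
Integrating from $\beta=0$ gives (a). If (d) failed, we would obtain a limiting
model with $\xP=0$ and $\sK\ge\delta$. But there
$\xi=\sum_{i=0}^n\sX^i\Omega$ has $|\xi|^2=1+n\beta^2\bar s^2$ and
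$\langle\xi,\sK\xi\rangle=1+\beta^2\bar s^2$, with $\bar s\ge\beta^{-2}$, which
is a contradiction for large $n$.
\end{proof}

\medskip

We now prove Theorem \ref{T2}. The first task is to build a measure on
non-degenerate solutions whose weights respond to $J$ only through $F$, up to a
small error. (In the version for minima, all sums are restricted to $H>0$.)

By assumption there are $\epsilon_N\to0$ such that, along a subsequence, the
event
\[
\|J\|\le3,\qquad Z[\rho\ge\delta]>e^{-\epsilon_NN}Z[\rho\ge\delta']
\]
has probability at least $1/N$. Split it according to the integer part $z_N$ of
$\log Z[\rho\ge\delta']$, and to the square of side $1/N$ in the $(q,F/N)$ plane
that contributes most to $Z[\rho\ge\delta]$. One piece $\cD$ has probability at
least $N^{-5}$, and it is invariant under permutations of the sites. We may
assume that its square converges to a point $(q_*,y_*)$. Put
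\[
x=\varphi'(y_*),\qquad \Delta=(\delta-\rho)_++|q-q_*|+|F/N-y_*| .
\]
Choose $\theta=\theta_N\to0$ larger than $\epsilon_N$, $N^{-1/6}$ and the
distance of the square from its limit. Fix $\delta'<\delta_1<\delta_2<\delta$.
Following the solutions with Eq.\ (\ref{FLOW}), we see that every $J$ within
distance $3\theta$ of $\cD$ satisfies
\begin{equation}\label{SAND}
Z[\rho\ge\delta_1]\le e^{z_N+C\theta N},\qquad
Z[\Delta\le C\theta]\ge e^{z_N-C\theta N}.
\end{equation}
By Gaussian concentration, ${\rm dist}(J,\cD)\le\theta$ with probability tending
to one. We multiply the law of $J$ by the cutoff
$\Theta=\min\{1,(2-{\rm dist}(J,\cD)/\theta)_+\}$ and normalize it.

Let $g=\sum_{p\ge1}2^{-p}t_pg_p$ be the usual perturbation \cite{PAN}, where
$t_p\in[0,3]$ and the $g_p$ are independent homogeneous Gaussian polynomials of
covariance $(\sigma\cdot\sigma')^p$. The supremum $g^*$ of $|g|+|\nabla g|$ on
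the unit ball has mean $O(\sqrt N)$ and Gaussian tails of width $O(1)$. Let
$\omega$ be a Lipschitz function that rises from $0$ below $\delta_1$ to $1$
above $\delta_2$. Denote by $\langle\cdot\rangle$ the average over solutions
with the weights
\[
W=\omega(\rho)\,w\,\exp\big\{-\sqrt\theta\,N\Delta+N^{1/3}g(u/|u|)\big\}.
\]
The perturbation changes the weights but not the solutions. By Eq.\
(\ref{SAND}), the solutions with $\rho\ge\delta_1$ and $\Delta>\theta^{1/4}$
have relative weight at most $\exp(-\theta^{3/4}N+C\theta N+2N^{1/3}g^*)$, even
if their factor $\omega$ is omitted. On average over $g$ this is smaller than
any power of $N$. Hence $\Delta\to0$, and the derivative of $\omega$ is
negligible. The two terms in the braces have $J$-gradients $O(\sqrt\theta N)$
and $O(N^{1/3}g^*)$. Therefore, uniformly in $J$ and in the $t_p$,
\begin{equation}\label{GRAD}
\nabla_J\log W=x\nabla_JF+\cE,\qquad \E_g\langle|\cE|\rangle=o(N).
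\end{equation}

The function $\E_g\log\sum W$ thus has gradient $O(N)$ within $3\theta$ of
$\cD$, where it equals $z_N+O(\theta N)$. It is $CN$-Lipschitz on the support of
$\Theta$: use the first fact for points closer than $\theta$ and the second for
the others. Extending it to all $J$, we find that its fluctuations are
$O(\sqrt N)$. Those due to $g$ are $O(N^{1/3})$. So $\log\sum W$ fluctuates by
$O(\sqrt N)$.

The second task is to find the law of the fields at two sites $i=1,2$. We use
Gaussian integration by parts, as was done for the Gibbs measure in Ref.\
\cite{CHA}. Put $A=M^{-1}$, let $\cE^{(i)}$ be the part of $\cE$ in row $i$, and
let
\[
\mathsf e=\sum_{i,i'\le2}|A_{ii'}-\delta_{ii'}|+\frac1N\sum_j|A_{jj}-1|
+\frac{1+|\cE^{(1)}|+|\cE^{(2)}|}{\sqrt N}.
\]
Symmetry between sites, part (b) of the Lemma, the bound $\Tr A^TA\le CN$ and
Eq.\ (\ref{GRAD}) give $\E\langle\mathsf e\rangle\to0$. For $v\in[-1,1]^N$ let
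$D_v=(\beta/N)\sum_{j\ne i}v_j\,\partial/\partial J_{ij}$. Eq.\ (\ref{FLOW})
reads $\partial h_n/\partial J_{ij}=\beta(A_{ni}u_j+A_{nj}u_i)$. Hence
$|D_vh|\le C$ and, for $i'=1,2$,
\begin{equation}\label{DER}
\begin{gathered}
D_vh_{i'}=\beta^2\frac{v\cdot u}N\delta_{ii'}+O(\mathsf e),\qquad
D_v\log W=x\beta^2\frac{v\cdot u}Nu_i+O(\mathsf e),\\
\frac\beta N\sum_{j\ne i}\frac{\partial u_j}{\partial J_{ij}}
=\beta^2(1-q)u_i+O(\mathsf e).
\end{gathered}
\end{equation}
Thus $W$ depends on row $i$ as $\cosh^xh_i$ does, and we divide this factor out.
Let $\phi_L$ be a $C^1$ function equal to $\log\cosh$ on $[-L,L]$, with
$0\le\phi_L\le L+1$ and $|\phi_L'|\le1$. Let $\langle\cdot\rangle_0$ be the
average with weights $W_0=We^{-x\phi_L(h_1)-x\phi_L(h_2)}$. Its density with
respect to $\langle\cdot\rangle$ is at most $e^{2|x|(L+1)}$. We can therefore
let $L\le\log N$ tend to infinity so slowly that
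$\E\langle\mathsf e+\Delta\rangle_0\to0$. By Eq.\ (\ref{DER}),
$D_v\log W_0=O(\mathsf e+1_{\{|h_i|>L\}})$.

Sample $k$ replicas from $\langle\cdot\rangle_0$ and put
$R_{ll'}=u^l\cdot u^{l'}/N$. Let $\Psi$ be a bounded function, with bounded
continuous derivatives, of the $R_{ll'}$, $h^l_1$ and $h^l_2$. In
$\E\langle h_i^1\Psi\rangle_0$ substitute
$h^1_i=\beta(Ju^1)_i-\beta^2(1-R_{11})u^1_i$ and integrate by parts in the
$J_{ij}$. The derivative of $u^1$ cancels the Onsager term, by the last relation
in Eq.\ (\ref{DER}). What remains is $D_{u^1}$ acting on $\Psi$, on the weights
and on $\Theta$. Since $D_vR_{ll'}$ and $D_v\Theta$ are $o(1)$,
\begin{equation}\label{STEIN}
\E\langle h^1_i\Psi\rangle_0=\beta^2\sum_{l\le k}
\E\Big\langle R_{1l}\frac{\partial\Psi}{\partial h^l_i}\Big\rangle_0
+O\big(\E\langle1_{\{|h_i|>L\}}\rangle_0\big)+o(1).
\end{equation}
The choice $\Psi=\tanh h^1_i$ shows that $\E\langle|h_i|\rangle_0\le C$, so the
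error terms vanish. In any subsequential limit, Eq.\ (\ref{STEIN}) is Stein's
characterization of the Gaussian law. Given $R$, the vectors $(h^l_1)_l$ and
$(h^l_2)_l$ are independent and centered Gaussian, with covariance $\beta^2R$.

We now use two standard results. The first is that, if the fluctuations of the
log-partition function are small compared with the square of the diverging
amplitude of $g$, then for suitable $t_p=t_p(N)$ the limiting overlaps obey the
Ghirlanda-Guerra identities (\cite{PAN}, Sec.\ 3.2; the proof needs only
configurations of equal norm). This applies to $\langle\cdot\rangle_0$, because
$\sqrt N\ll N^{2/3}$. Write $q$ for $q_*$ and $\pi$ for the limiting law of
$R_{12}$. The identities say that, given the overlaps of $k$ replicas,
$R_{1,k+1}$ has law $(\pi+\sum_{l=2}^k\delta_{R_{1l}})/k$. They imply that $\pi$
lives on $[0,q]$, that $R$ is ultrametric, and that $R$ is the limit of the
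overlap arrays of finite Ruelle cascades whose overlap laws tend to $\pi$
(\cite{PAN}, Ch.\ 2).

The second is the Bolthausen-Sznitman invariance (\cite{BS}; \cite{PAN},
Theorem 4.4; see \cite{AJ} for its diffusion form). Attach to a cascade two
independent Gaussian fields of covariance $\beta^2R$, and reweight it by
$\cosh^xh_1\cosh^xh_2$. Then the law of $R$ is unchanged and, given $R$, the
vectors $(h_1^l)_{l\le k}$ and $(h_2^l)_{l\le k}$ are independent with a common
law $\nu_R$. This is the law of the endpoints of $k$ copies of the diffusion
(\ref{PDE}) with $\zeta(t)=x\pi([0,t])$, where copies $l$ and $l'$ separate at
time $R_{ll'}$. It depends continuously on $\pi$ and $R$.

Such a reweighting commutes with convergence in law of the arrays, provided
$(h_1,h_2)$ is tight both before and after it. To see this, truncate the factor
and approximate the inverse normalization by a polynomial. Tightness holds for
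the cascades, and we have proved it under $\langle\cdot\rangle_0$. Under
$\langle\cdot\rangle$ it follows from $|h|\le C\sqrt N$ and site symmetry. The
description in terms of $\nu_R$ therefore holds for the limit of
$\E\langle\cdot\rangle$. By site symmetry again, the law of two sites determines
the first two moments of $\cL$, and we get $\E(\cL(\psi)-\nu_R(\psi))^2=0$ in
the limit, for every bounded continuous $\psi$. Thus
\begin{equation}\label{EMP}
\cL=\nu_R\qquad\mbox{almost surely.}
\end{equation}

The overlaps and $\xP$ are continuous functions of $\cL$. So Eq.\ (\ref{EMP})
gives $\Gamma(t)=t$ at $t=q$ and on the support of $\pi$, as well as
$\Gamma'(q)\le1-\delta_1$. Since distinct solutions are $c\sqrt N$ apart, $\pi$
has no mass in some interval $(q-c,q)$. If $\pi=\delta_q$, we have an unbroken
saddle point with $a=m=0$. Otherwise we have one in which $a$ is the largest
point of the support below $q$, and $m=x\pi([0,a])$.

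It remains to see that the latter is realized. Let $U=(a-\epsilon,a]$, and
suppose that $k$ replicas have all their mutual overlaps in $U$. Then
$R_{1,k+1}\in U$ with probability $(\pi(U)+k-1)/k$, while each of the $k-1$
events $R_{l,k+1}=q$, $l\ge2$, has probability at most $1/k$. By ultrametricity
all the new overlaps lie in $U$ with probability at least $\pi(U)/k>0$. So the
matrix with all off-diagonal entries equal to $a$ belongs to the support of $R$.
For this matrix $\nu_R=\nu_k$, and Eq.\ (\ref{EMP}) completes the proof of
Theorem \ref{T2}.

\bigskip

We turn to Theorem \ref{T3}, and show first that a realized saddle point with
$\Gamma'(q)<1$ must have $\Sigma\ge0$. The argument is a first moment bound for
$k$ equidistant solutions, with $k\to\infty$; the device of many equidistant
replicas goes back to Subag \cite{SUB}. Let $p_\epsilon$ be the centered
Gaussian density on $\mathbb{R}^N$ with variance $\epsilon$, and let
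\[
\mathcal I=\int\prod_{l\le k}p_\epsilon(T(h^l))\,dh^l ,
\]
where the integral runs over $\cL\in\cO$ and $|h^l|\le C\sqrt N$. In this
argument $o(1)$ refers to the limits $N\to\infty$, $\epsilon\to0$, $\theta\to0$
and $\cO\downarrow\nu_k$, taken in that order.

Given a solution $h$, let $\xi$ be Gaussian with covariance
$(M^TM+\theta^2)^{-1}$. With probability at least $\frac12$ we have
$\sum\xi_i^4\le6N/\theta^4$, and then Eq.\ (\ref{TAYLOR}) gives
$|T(h+\sqrt\epsilon\,\xi)|^2/\epsilon\le|M\xi|^2+C_\theta\sqrt\epsilon N$. The
integral of $p_\epsilon(T)$ over these points $h+\sqrt\epsilon\,\xi$ is thus at
least $\frac12\det(M^TM+\theta^2)^{-1/2}e^{-C_\theta\sqrt\epsilon N}$. If the
saddle point is realized, part (a) of the Lemma gives, along a subsequence,
\begin{equation}\label{LOW}
N^{-1}\log\E\,\mathcal I\ge-\tfrac12k\beta^2(1-q)^2-o(1).
\end{equation}

For an upper bound, let $U$ and $P$ be the $N\times k$ matrices with columns
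$u^l$ and $h^l+\beta^2(1-R_{ll})u^l$. Let $\mathbf Q$, $\mathbf C$, $\mathbf G$
be the values that $\nu_k$ assigns to $U^TU/N$, $U^TP/N$, $P^TP/N$. All three
are symmetric. On the domain of integration the first two values are attained up
to $o(1)$, and $P^TP/N\ge\mathbf G-o(1)$. The averaged integrand is the density
at $P$ of a centered Gaussian whose covariance operator is, up to $O(1/N)$,
\[
\mathcal K:\ Y\mapsto\beta^2(YU^TU+UY^TU)/N+\epsilon Y .
\]
The middle term has rank at most $k^2$ and does not affect the determinant to
leading order. In the exponent we use
$\langle P,\mathcal K^{-1}P\rangle\ge2\langle Y,P\rangle-\langle
Y,\mathcal KY\rangle$, with
$Y=\beta^{-2}(P-\frac12U\mathbf Q^{-1}\mathbf C)\mathbf Q^{-1}$. By Sanov's
theorem the volume of the domain is at most $\exp N(\Ent(\nu_k)+o(1))$, where
$\Ent$ is the differential entropy. Comparing with Eq.\ (\ref{LOW}), we find
\begin{equation}\label{FIRST}
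\Ent(\nu_k)-\tfrac12\log\det(2\pi\beta^2\mathbf Q)
-\frac{\Tr\mathbf Q^{-1}\mathbf G}{2\beta^2}
+\frac{\Tr(\mathbf Q^{-1}\mathbf C)^2}{4\beta^2}
+\tfrac12k\beta^2(1-q)^2\ge0 .
\end{equation}

We divide by $k$ and let $k\to\infty$. Put $\tau=\beta^2(q-a)$ and
$\alpha=\beta^2(1-q)$. Given $X_a=y$, the $k$ fields are independent, with
density proportional to $e^{-(h-y)^2/2\tau}\cosh^mh$. Let $\sigma^2$ be the mean
of their conditional variance. Integration by parts and the saddle point
equations give
\[
\E\,{\rm Cov}(\tanh h,h\,|X_a)=(q-a)(\alpha+m\tau),\qquad
\E(h-X_a)^2=\sigma^2+m^2\tau^2a .
\]
On the vectors orthogonal to $(1,\ldots,1)$, the matrices $\mathbf Q$,
$\mathbf C$, $\mathbf G$ therefore act as the scalars
\[
q-a,\qquad(q-a)(2\alpha+m\tau),\qquad\sigma^2+(q-a)(3\alpha^2+2\alpha m\tau).
\]
The remaining direction contributes $O(\log k)$ to Eq.\ (\ref{FIRST}); if $a=0$
the matrices are scalar. The mutual information between $X_a$ and the $k$ fields
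is $o(k)$, since rounding $X_a$ to a grid of mesh $\eta$ bounds it by
$C_\eta+Ck\eta^2$. So $\Ent(\nu_k)/k$ tends to the conditional entropy, which by
Girsanov's formula is
\[
\Ent(h|X_a)=\tfrac12\log2\pi\tau+\frac{\sigma^2+m^2\tau^2a}{2\tau}
-\tfrac12\beta^2m^2\int_a^q\Gamma\,dt .
\]
The other terms of Eq.\ (\ref{FIRST}) contribute
$-\frac12\log2\pi\tau-\sigma^2/2\tau+m^2\tau^2/4\beta^2$, as the terms in
$\alpha$ cancel. The sum is
$\frac14m^2\tau(q+a)-\frac12\beta^2m^2\int_a^q\Gamma\,dt$, which is exactly
Eq.\ (\ref{SIGMA}). Hence $\Sigma\ge0$.

Next we show that $m>0$ and $\Sigma<0$. On $(a,q)$ It\^o's formula gives
\begin{equation}\label{G2}
\Gamma''=\beta^4\,\E\big[\Phi_{yyy}^2-2m\Phi_{yy}^3\big],
\end{equation}
and the mean of $\Gamma'$ over this interval is $1$. If $m\le0$, then
$\Phi_{yy}\ge0$ makes $\Gamma'$ non-decreasing, which contradicts
$\Gamma'(q)<1$. For $0<m\le1$ we use the crossing property
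\begin{equation}\label{CROSS}
\Gamma''(t)=0\quad\Longrightarrow\quad\Gamma'''(t)>0\qquad(a<t<q).
\end{equation}
It says that $\Gamma'$ first strictly decreases and then strictly increases,
either part being possibly absent. Having mean $1$ and ending below $1$, it
crosses the level $1$ exactly once, downwards. So $\Gamma(t)>t$ on $(a,q)$ and
$\Sigma<0$, which proves Theorem \ref{T3}.

Property (\ref{CROSS}) and the argument that follows are due to Lopatto
\cite{LOP}, who applied them to the equilibrium measure. We give the argument
because our $\zeta$ is not the equilibrium one. Rescale time so that $\beta=1$
and the interval becomes $[0,\tau]$, and put $s=\tau-t$. Use $b=\Phi_y$ as the
space variable, and define
\[
\chi=\Phi_{yy},\qquad z=-\tfrac12\chi_b,\qquad j=z_b-m,\qquad
\eta=z^2+m\chi-2\chi j .
\]
The formula $e^{m\Phi}=\E\cosh^m(y+B_s)$ shows that $\Phi-y$ is a smooth
function of $s$ and $e^{-2y}\in[0,1]$, with positive slope at $e^{-2y}=0$. So
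$\chi$ is smooth on $[0,\tau]\times[-1,1]$, even in $b$, and vanishes only at
$b=\pm1$. Eq.\ (\ref{PDE}) becomes $\chi_s=-\chi^2j$. With $Y=\chi^{3/2}j$ this
gives
\[
j_s=\tfrac12(\chi^2j)_{bb},\qquad
Y_s=\tfrac12\chi^2Y_{bb}-\chi zY_b-\big(2\chi j+\tfrac12m\chi+\tfrac12z^2\big)Y .
\]
At $s=0$ we have $\chi=1-b^2$ and $j=1-m\ge0$. By the maximum principle $j\ge0$,
so $z-mb$ is non-negative and non-decreasing on $[0,1]$. The derivative $Y_b$
solves a linear parabolic equation with bounded coefficients and source
$-3zjY\le0$ on $[0,1]$. It vanishes at $b=0,1$ and is initially non-positive.
Hence $Y_b\le0$, that is $\eta_b=-2\chi^{-1/2}Y_b\ge0$.

Write the density of $X_t$ as $re^{m\Phi}$, so that $r_t=\frac12r_{yy}$. The odd
function $v=-(\log r)_y$ is non-decreasing, and concave for $y>0$. Indeed, for a
step function $\zeta$, the density divided by $e^{\zeta\Phi}$ starts as a
Gaussian, follows the heat equation between jumps, and is multiplied by a
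negative power of $e^{\Phi}$ at each jump. Between jumps, both $\Phi_y$
(backwards) and $v$ (forwards) solve Burgers equations. For odd solutions of
these, the maximum principle preserves the signs of the first two derivatives on
$y>0$. A general $\zeta$ follows by approximation.

Now $\Gamma'=2\int_0^1\mu\,db$ with $\mu=re^{m\Phi}\chi$, and Eq.\ (\ref{G2})
reads $\Gamma''=2\int_0^1\mu\psi\,db$ with $\psi=4z^2-2m\chi$. Define
\[
\Lambda=\tfrac12\big[(v+z-mb)^2-v_y+z^2+m\chi\big],\qquad
\Xi=z(v+2z-mb)-\chi j .
\]
At fixed $b$ we have $y_t=mb-z$ and $\chi_t=\chi^2j$. Differentiation then gives
\[
\psi_t=\chi j\psi+2\chi z\eta_b,\qquad
(\log\mu)_t=\Lambda-\eta-\chi j,\qquad
(2\mu\chi z)_b=-\mu(\psi+2\Xi).
\]
Since $\mu$ decays exponentially in $y$ and $\Lambda$ grows at most
quadratically, we may differentiate under the integral and integrate by parts:
\[
\tfrac12\Gamma'''=\int_0^1\mu\,\psi\Lambda\,db+2\int_0^1\mu\,\Xi\,\eta\,db,
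\qquad\int_0^1\mu(\psi+2\Xi)\,db=0 .
\]
The functions $\psi,\Lambda,\Xi,\eta$ are all non-decreasing on $[0,1)$. For
$\Lambda$ use $(z^2+m\chi)_b=2zj$, and for $\Xi$ use
$(\chi j)_b=zj-\frac12\eta_b\le zj$. If $\Gamma''=0$, both $\psi$ and $\Xi$ have
zero mean with respect to $\mu$, and both integrals in $\Gamma'''$ are
non-negative by Chebyshev's correlation inequality. The first is positive,
because $\psi$ is strictly increasing and $\Lambda$ is not constant ($v$
vanishes at $0$ but not identically). This proves (\ref{CROSS}).

\bigskip

Finally we derive Eq.\ (\ref{MAIN2}). A gap in the Hessian does not by itself
bound $\rho$ from below, since changing the fields on a few sites might close
it. We show that this accident has an exponential cost.

From $K\ge\delta S$ and $K\ge1-\|V\|S$ we see that $H\ge\delta$ implies
$K\ge\delta/(\delta+\|V\|)$. Renaming $\delta$ and using part (d) of the Lemma,
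it is enough to bound $Z[K\ge\delta,\xP\ge p]$. We may then decrease $\delta$
until $\delta\le\min(\frac12,c_{p/2})$ and $C_{p/2}\delta\le1/8\beta^2$. Divide
$\mathbb{R}^N$ into a grid of cubes of side $\kappa$. We take $\kappa$ so small
that moving each field by $2\kappa$ changes $K$ by at most $\delta/16$ in norm.
By Eq.\ (\ref{TAYLOR}) and $\|M^{-1}\|\le1+\|V\|\,\|K^{-1}\|$, we can also
ensure that no cube contains two solutions with $K\ge\delta$. For a set $\cA$,
let $[\cA]$ be the sum over cubes of the supremum of $w$ on the part of $\cA$ in
the cube.

For $0\le j\le n$ put $\delta_j=\delta(1-j/2n)$, $p_j=p(1-j/2n)$ and
\[
\cA_j=\{h:\ |T(h)|\le\epsilon_j\sqrt N,\ K\ge\delta_j,\ \xP\ge p_j\},
\qquad\epsilon_j\le\epsilon_n=1 .
\]
Each $[\cA_j]$ is zero or lies between $e^{-C_*N}$ and $e^{C_*N}$, with $C_*$
independent of $n$. We claim that there is $c_*>0$, also independent of $n$,
with the following property. Given $\epsilon_{j+1}$, one can choose
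$\epsilon_j,c_j>0$ so that, with probability tending to one,
\begin{equation}\label{REC}
[\cA_j]\le e^{-c_jN}Z[H>0,\xP>0]+e^{-c_*N}[\cA_{j+1}].
\end{equation}
Take $n>2C_*/c_*$ and iterate. If $\cA_0$ is not empty, the remainder
$e^{-nc_*N}[\cA_n]$ is less than $\frac12[\cA_0]$. As
$Z[K\ge\delta,\xP\ge p]\le[\cA_0]$, Eq.\ (\ref{MAIN2}) follows.

To prove the claim, fix $\theta$ small in terms of $n$ and $\epsilon_{j+1}$, and
then $\epsilon_j$ small in terms of $\theta$. Call $h\in\cA_j$ {\em robust} if
$K\ge\delta/8$ throughout the ball of radius $\kappa\sqrt{\theta N}$ about $h$.
Such a point has $\rho\ge2c_\theta$ for some $c_\theta>0$. The local inverse of
$T$ then gives a minimum with $\rho\ge c_\theta$ within distance
$C_\theta\epsilon_j\sqrt N$. The number of cubes within that distance of a
minimum, and the ratio of the weights, are $e^{o(1)N}$ as $\epsilon_j\to0$. By
Eq.\ (\ref{MAIN1}) for minima, the robust points contribute at most the first
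term of Eq.\ (\ref{REC}).

For the other points, let $I$ be a set of $\lceil\theta N\rceil$ sites, $O$ its
complement, and $\lambda_j=\frac12(\delta_j+\delta_{j+1})$. Let $\cC_I$ be the
set of points $\bar h$ that vanish on $I$ and satisfy
\begin{gather*}
|T_O|\le\theta^{1/4}\sqrt N,\qquad K_{OO}\ge\delta_j,\qquad\xP\ge p_{j+1},\\
N^{-1}\Tr S_O(K_{OO}-\lambda_j)^{-1}\le1-q+1/4\beta^2 .
\end{gather*}
Setting the fields on $I$ to zero maps $\cA_j$ into $\cC_I$. For the last
condition, note that this operation increases both $K_{OO}$ and $1-q$, and that
the inverse of a diagonal block of a positive matrix is at most the same block
of the inverse; then apply part (c) of the Lemma. In each cube that meets
$\cC_I$, choose a representative $\bar h\in\cC_I$ of largest weight. The
representatives and their weights depend only on $J_{OO}$.

Fix a representative and $\lambda\le\lambda_j$, and let
$\Pi=S_O^{1/2}(K_{OO}-\lambda)^{-1}S_O^{1/2}$, evaluated at $\bar h$. Consider
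the event
\begin{equation}\label{SCHUR}
\beta J_{II}+\beta^2J_{IO}\,\Pi\,J_{OI}\le\beta^2(1-q(\bar h))+\tfrac12 .
\end{equation}
Given $J_{OO}$, the mean of the left side is the scalar
$\beta^2\Tr\Pi/N\le\beta^2(1-q(\bar h))+\frac14$. By Bernstein's inequality and
a net of $9^{|I|}$ unit vectors, Eq.\ (\ref{SCHUR}) fails with probability at
most $\exp(-c(\delta_j-\lambda)^2N)$. When it holds, the Schur complement
formula gives $K\ge\lambda-C\sqrt\theta$ at {\em every} point that agrees with
$\bar h$ on $O$. Here $C\sqrt\theta$ accounts for the change of $q$ and of the
rank-one term.

First take $\lambda=\delta/4$. The failure probability is then at most
$e^{-3c_*N}$, with $c_*$ depending only on $\beta$ and $\delta$. By Markov's
inequality and a union bound, with probability tending to one the failing
representatives have weight at most $e^{-2c_*N}[\cC_I]$, for every $I$. Now let
$h$ be non-robust, and let $h'$ be a point of its ball where $K\ge\delta/8$
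fails. Choose $I$ to contain the at most $\theta N$ sites where
$|h_i'-h_i|>\kappa$, and let $\bar h$ represent the image of $h$ in $\cC_I$. On
$O$ the fields of $h'$ and $\bar h$ differ by at most $2\kappa$. So $\bar h$
must be a failing representative, for otherwise
$K(h')\ge\delta/4-C\sqrt\theta-\delta/16\ge\delta/8$. The number of sets $I$,
the number of cubes available to the fields on $I$ (recall $|h|\le C\sqrt N$)
and the ratio of the weights are all $e^{o(1)N}$ as $\theta\to0$. Hence the
non-robust points contribute at most $\frac12e^{-c_*N}\max_I[\cC_I]$.

Next take $\lambda=\lambda_j$, and require also that
$|T_I|=\beta|J_{IO}u_O|\le\theta^{1/4}\sqrt N$ at $\bar h$. A representative
that passes both tests lies in $\cA_{j+1}$. It fails one of them with
probability at most $e^{-c\sqrt\theta N}$, which again outweighs the number of
sets $I$. By Markov's inequality, $[\cC_I]\le2[\cA_{j+1}]$ for all $I$ with
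probability tending to one. This establishes Eq.\ (\ref{REC}), and with it
Theorem \ref{T1}.

\end{document}
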